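\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KR}{\widetilde{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pt}{{\rm P}}
\newcommand{\SPt}{{\rm SP}}
\newcommand{\Dyad}{{\rm Dyad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}

\begin{document}

\title[Thin Sets and the Computability of Ordered Fields]
{Thin Sets and the Computability of Ordered Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
{\small
\begin{quote}
\noindent{\sc Abstract.}
In this paper we give a short proof of the theorem of Korovina and Kudinov
that the structure of real numbers generated by a class of computable
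functions with natural closure properties has no computable copy. The proof is
one diagonal argument on binary expansions. It needs fewer assumptions on the
class and applies to every larger set of reals as well. In particular, it
covers the polynomial time computable reals and the reals of the Grzegorczyk
levels $\E_n$, $n\geq 2$.
\end{quote}
}

\section{Introduction}

\noindent Computable model theory has several results saying that a natural
ordered field has no computable copy. For the primitive recursive reals this
goes back to Khisamiev \cite{Khisamiev} (see also \cite{SS}). The degrees of
copies have been studied for the field of all computable reals
\cite{KK_spectr} and for other real closed fields \cite{Miller}.

\noindent Korovina and Kudinov \cite[Theorem 3]{KK} obtained a general result
of this kind. If a class $K$ of total computable functions meets four
restrictions, then the structure $\KR$ of reals generated by $K$ has no
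computable copy. They applied it to polynomial time and to the Grzegorczyk
classes $\E_n$, $n\geq 2$. The abstract of the journal version
\cite{KK_journal} announces the case $n\geq 3$; we follow the formulation in
\cite{KK}. The proof there goes through a triple of index sets, a criterion of
$m$-completeness for tuples of $\Sigma^0_2$-sets based on Smullyan's recursion
theorem, and a stage construction of an $m$-reduction.

\noindent We replace all of this by two observations. A computable copy lists
the non-terminating binary expansions of its elements, so it misses every real
whose ones are infinitely many but sufficiently rare. On the other hand, $K$
contains such an expansion, because it can write a one each time a slow
enumeration of a rapidly growing sequence reaches a new maximum.

\noindent The ingredients have a history. Digits are already extracted from a
copy, in signed form, in the proof of \cite[Theorem 2]{KK}. That the infinite
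computable sets cannot be effectively listed is classical, see \cite{EBV}.
Slowing a construction down until it fits into a complexity class is the idea
of delayed diagonalisation, which is used in \cite{Ladner} and, for questions
of effective listing, in \cite{LLR}. Reals with very sparse expansions separate
subrecursive representations in \cite{Kristiansen}. Our contribution is to
combine these ideas into a direct proof of the general theorem. We have not had
access to the full texts of \cite{Khisamiev,KK_journal} and make no comparison
with the arguments given there.

\medskip
\noindent The rest of the paper is arranged in the following way.

\noindent Section~\ref{prelim} fixes the definitions.

\noindent In Section~\ref{expansions} we show that a computable copy omits all
sufficiently thin expansions.

\noindent In Section~\ref{thin} we find arbitrarily thin expansions in $K$.

\noindent In Section~\ref{main} we deduce the theorem and its corollaries.

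\section{Preliminaries}\label{prelim}

For background see \cite{Rogers} on recursion theory, \cite{ErshGonch} on
computable models, \cite{Ko} on polynomial time reals and \cite{Grzegorczyk} on
the classes $\E_n$. We write $\Dyad$ for the dyadic rationals, $[x]$ for the
integer part, $\chi_S$ for the characteristic function of $S\subseteq\omega$,
and $x\dotminus y=\max(x-y,0)$.

\subsection{Admissible Classes}

\begin{definition}\label{adm}
A class $K$ of total computable numerical functions is \emph{admissible} if the
following hold.
\begin{enumerate}
\item $K$ contains zero, successor, the projections, $+$, $\dotminus$ and
$\cdot$, and is closed under superposition.
\item For every c.e.\ set $W$ there is a unary $F\in K$ whose nonzero values
are exactly the numbers $x+1$, $x\in W$, each of them taken infinitely often.
\item For at least one of the functions $\rho(y)=y-1$ and $\rho(y)=[y/2]$, the
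class is closed under bounded recursion along $\rho$. That is, $f\in K$
whenever $\alpha,\psi,g\in K$, $f\leq g$ and
\[
f(\bar x,0)=\alpha(\bar x),\qquad
f(\bar x,y)=\psi(\bar x,y,f(\bar x,\rho(y)))\quad\mbox{for }y\geq 1.
\]
\end{enumerate}
\end{definition}

\noindent The four restrictions of \cite[Section 8]{KK} amount to these
conditions together with some that we do not need: $K$ contains $[x/2]$ and
$[\sqrt x]$, its unary functions form a computable sequence, and a position of
$F$ in that sequence can be computed from an index of $W$.

\subsection{Generated Reals}
As in \cite{KK}, put
\[
\KR=\Big\{m+\sum_{i=0}^\infty\frac{f(i)-1}{2^{i+1}}\ \Big|\
m\in\mathbb{Z},\ f\in K,\ f:\omega\to\{0,1,2\}\Big\}.
\]
For $S\subseteq\omega$ let $\val(S)=\sum_{i\in S}2^{-i-1}$. If $K$ is
admissible, then taking $f=1+\chi_S$ gives
\begin{equation}\label{inK}
\chi_S\in K\ \Longrightarrow\ \mathbb{Z}+\val(S)\subseteq\KR .
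\end{equation}
For finite $S$ the function $\chi_S$ is a finite sum of functions
$1\dotminus((y\dotminus a)+(a\dotminus y))$, so it lies in $K$. Hence
$\Dyad\subseteq\KR$.

\subsection{Computable Presentations}
A \emph{computable presentation} (or copy) of a structure is a map $\mu$ from
$\omega$ onto its universe under which equality and the basic relations and
operations are computable on indices. The set $\KR$ is not assumed to be closed
under addition. Following \cite{KK}, we therefore regard any $R\subseteq\R$
with $0\in R$ as the structure $(R,0,Q_+,Q_-)$, where
\[
Q_+(x,y,z)\leftrightarrow x+y\leq z,\qquad
Q_-(x,y,z)\leftrightarrow x+y\geq z .
\]
A computable presentation of $R$ as an ordered group or an ordered field is
also one of this structure.

\section{Binary Expansions vs.\ Computable Presentability}\label{expansions}

\begin{definition}
Let $G:\omega\to\omega$. An infinite set $S=\{s_0<s_1<\dots\}\subseteq\omega$
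is \emph{$G$-thin} if $s_j\geq G(j)$ for all $j$.
\end{definition}

\begin{proposition}\label{omit}
Suppose $\Dyad\subseteq R\subseteq\R$ and $R$ has a computable presentation.
Then there is a strictly increasing computable $G$ such that
$\val(S)\notin R$ for every $G$-thin set $S$.
\end{proposition}

\begin{proof}
In the presentation, $Q_+$ and $Q_-$ decide the order and the relation $x+y=z$.
Starting from fixed indices of $0$ and $1$ and searching for halves and sums,
we can find an index of any given dyadic $d\in[0,1]$. So $R\cap(0,1]$ can be
listed as $x_0,x_1,\dots$ in such a way that $d<x_n$ is decidable uniformly in
$d$ and $n$.

Every real in $(0,1]$ has exactly one binary expansion with infinitely many
ones. Thus $x_n=\val(S_n)$ for a unique infinite set $S_n$, and
\[
i\in S_n\ \leftrightarrow\ \val(S_n\cap[0,i))+2^{-i-1}<x_n .
\]
Indeed, if $i\in S_n$ then the inequality holds because $S_n$ has elements
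above $i$. If $i\notin S_n$ then it fails because
$\sum_{k>i}2^{-k-1}=2^{-i-1}$. By recursion on $i$, the sets $S_n$ are
therefore uniformly computable.

Let $p(n)$ be the $n$-th element of $S_n$, counting from $0$. The function $p$
is computable since every $S_n$ is infinite. Put
$G(j)=\sum_{n\leq j}(p(n)+1)$. A $G$-thin set $S$ differs from every $S_n$, as
its $n$-th element exceeds $p(n)$. By uniqueness of the expansion, the number
$\val(S)\in(0,1]$ differs from every $x_n$.
\end{proof}

\section{Thin Sets in an Admissible Class}\label{thin}

\begin{proposition}\label{contain}
Let $K$ be admissible and let $G$ be strictly increasing and computable. Then
there is a $G$-thin set $S$ with $\chi_S\in K$.
\end{proposition}

\begin{proof}
Take $F\in K$ from condition (2) for $W=\{G(k)\mid k\in\omega\}$, and let
\[
E(i)=F(i)\cdot\big(1\dotminus(F(i)\dotminus i)\big).
\]
This is $F(i)$ if $F(i)\leq i$ and $0$ otherwise. So $E\in K$ and $E(i)\leq i$.
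Since $F$ takes each nonzero value at arbitrarily large arguments, the nonzero
values of $E$ are exactly $G(0)+1<G(1)+1<\dots$.

With $\rho$ from condition (3), define $L(0)=M(0)=0$ and, for $y\geq 1$,
\[
L(y)=L(\rho(y))+1,\qquad M(y)=\max\{M(\rho(y)),\,E(L(y))\}.
\]
Depending on $\rho$, the number $L(y)$ is either $y$ or the binary length of
$y$. In both cases $L$ is nondecreasing and unbounded, and $L(y)\leq y$. By
induction on $y$,
\[
M(y)=\max\{E(i)\mid i\leq L(y)\}\leq y .
\]
Both recursions are thus bounded by $y$, and $\max\{a,b\}=a+(b\dotminus a)$.
Hence $L,M\in K$.

The function $M$ is nondecreasing and unbounded, so the set
\[
S=\{y\mid M(y)<M(y+1)\}=\{s_0<s_1<\dots\}
\]
is infinite. Its characteristic function
$1\dotminus\big(1\dotminus(M(y+1)\dotminus M(y))\big)$ is in $K$. Finally,
$M(s_0+1)<M(s_1+1)<\dots$ are nonzero values of $E$, and therefore
\[
G(j)+1\leq M(s_j+1)\leq s_j+1\quad\mbox{for all }j. \qedhere
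\]
\end{proof}

\section{Structures without Computable Copies}\label{main}

\noindent The case $R=\KR$ of the next statement contains
\cite[Theorem 3]{KK}.

\begin{theorem}\label{thm}
Let $K$ be admissible and $\KR\subseteq R\subseteq\R$. Then the structure
$(R,0,Q_+,Q_-)$ has no computable presentation.
\end{theorem}

\begin{proof}
Suppose it has one. Since $\Dyad\subseteq R$, we may take $G$ from
Proposition~\ref{omit}. By Proposition~\ref{contain} some $G$-thin set $S$ has
$\chi_S\in K$. Then $\val(S)\in R$ by \eqref{inK}, contrary to the choice
of $G$.
\end{proof}

\noindent We turn to the examples of \cite{KK}. Let $\Pt$ be the class of
functions computable in time polynomial in the binary length of the arguments.
The \emph{$\SPt$-numbers} are the elements of $\widetilde{\Pt}$. A real is a
\emph{$\Pt$-number}, or an \emph{$\E_n$-number} for $n\geq 3$, if a rational
approximation to it within $2^{-k}$ can be computed from $k$ in time polynomial
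in $k$, or by a function of $\E_n$, respectively. The \emph{$\E_2$-numbers} are
defined like $\KR$, with digit functions $f$ computable in linear space. Here
it does not matter for us whether space is measured against the argument or
against its length. We use Ritchie's theorem \cite{Ritchie} that $\E_2$
consists exactly of the functions computable in space linear in the binary
length of the arguments.

\begin{corollary}\label{cor1}
None of the structures of $\SPt$-numbers, $\Pt$-numbers and $\E_n$-numbers,
$n\geq 2$, has a computable copy.
\end{corollary}

\begin{proof}
We check that $\Pt$ and $\E_2$ are admissible. Condition (1) is clear.
Condition (3) holds for $\E_2$ with $\rho(y)=y-1$ by definition. It holds for
$\Pt$ with $\rho(y)=[y/2]$, since the recursion makes logarithmically many
steps on values of polynomial length. For (2), fix a Turing machine accepting
$W$. On the Cantor number of a pair $(x,t)$ let $F$ be $x+1$ if the machine
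accepts $x$ within $\log_2(t+1)$ steps, and $0$ otherwise. This $F$ is
computable in polynomial time and in linear space.

The $\SPt$-numbers and the $\Pt$-numbers include $\widetilde{\Pt}$, and the
$\E_n$-numbers include $\widetilde{\E_2}$ for all $n\geq 2$. Where
approximations are required, the partial sums of the defining series provide
them. Now apply Theorem~\ref{thm}.
\end{proof}

\begin{corollary}
The fields of $\Pt$-numbers and of $\E_n$-numbers, $n\geq 3$, have no
computable copies even in the language without order.
\end{corollary}

\begin{proof}
These fields are closed under square roots of nonnegative elements. Indeed, if
$x\geq 0$ and a rational $a\geq 0$ satisfies $|x-a|\leq 4^{-k}$, then
$2^{-k}\big[\sqrt{4^k a}\,\big]$ is within $2^{1-k}$ of $\sqrt x$, and it is
computable in time polynomial in $k$ and the length of $a$. Hence
$x\leq y\leftrightarrow(\exists z)\,x+z^2=y$. In a computable copy of the field
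the order is thus c.e., and so decidable, because it is linear and equality is
decidable. This contradicts Corollary~\ref{cor1}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm} uses only that $d<\mu(n)$ is decidable for
dyadic $d$. So it also covers the variant mentioned in \cite[Section 5]{KK},
where $\mu$ presents just the linear order and indices of the dyadic numbers
can be computed. For additive groups the order cannot be dropped: without it
the $\Pt$-numbers form a countable vector space over $\mathbb{Q}$, which has a
computable copy.
\end{remark}

\begin{thebibliography}{99}

\bibitem{EBV}
van Emde Boas P., Vit\'anyi P.M.B.,
A note on the recursive enumerability of some classes of recursively enumerable
languages, Report IW 37/75, Mathematisch Centrum, Amsterdam, 1975.

\bibitem{ErshGonch}
Ershov Yu.L., Goncharov S.S.,
\emph{Constructive Models}, Consultants Bureau, New York, 2000.

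\bibitem{Grzegorczyk}
Grzegorczyk A.,
Some classes of recursive functions, Rozprawy Matematyczne IV, Warszawa, 1953.

\bibitem{Khisamiev}
Khisamiev N.G.,
Nonconstructivizability of some ordered fields of real numbers,
Siberian Math. J. 28(5), 1987, pp. 845--847.

\bibitem{Ko}
Ko K.-I.,
\emph{Complexity Theory of Real Functions}, Birkh\"auser, Boston, 1991.

\bibitem{KK_spectr}
Korovina M.V., Kudinov O.V.,
Spectrum of the field of computable real numbers,
Algebra and Logic 55(6), 2017, pp. 485--500.

\bibitem{KK}
Korovina M.V., Kudinov O.V.,
On the computability of ordered fields, arXiv:2007.14801, 2020.

\bibitem{KK_journal}
Korovina M.V., Kudinov O.V.,
On the computability of ordered fields,
Sib. \`Elektron. Mat. Izv. 20(2), 2023, pp. 1341--1360.

\bibitem{Kristiansen}
Kristiansen L.,
On subrecursive representability of irrational numbers,
Computability 6, 2017, pp. 249--276.

\bibitem{Ladner}
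Ladner R.E.,
On the structure of polynomial time reducibility,
J. ACM 22, 1975, pp. 155--171.

\bibitem{LLR}
Landweber L.H., Lipton R.J., Robertson E.L.,
On the structure of sets in NP and other complexity classes,
Theoret. Comput. Sci. 15, 1981, pp. 181--200.

\bibitem{Miller}
Miller R., Ocasio Gonz\'alez V.,
Degree spectra of real closed fields,
Arch. Math. Logic 58, 2019, pp. 387--411.

\bibitem{Ritchie}
Ritchie R.W.,
Classes of predictably computable functions,
Trans. Amer. Math. Soc. 106, 1963, pp. 139--173.

\bibitem{Rogers}
Rogers H.,
\emph{Theory of Recursive Functions and Effective Computability},
McGraw-Hill, New York, 1967.

\bibitem{SS}
Selivanov V., Selivanova S.,
Primitive recursive ordered fields and some applications,
arXiv:2010.10189, 2020.

\end{thebibliography}
\end{document}
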